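\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Uniqueness and Morse index]{Uniqueness and Morse index for heat-kernel and polyharmonic Lane--Emden problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_t$ be the Dirichlet heat semigroup of a bounded convex domain $\Omega\subset\R^N$. For every dimension $N$, every $t>0$ and every $p>1$ we prove that
\[
u=P_t(u^p)\quad\text{in }\Omega
\]
has exactly one positive solution, and that this solution is nondegenerate and has Morse index one. No symmetry or regularity of $\Omega$ is assumed. For smooth convex $\Omega$ we deduce the same conclusions for $(\lambda-\Delta)^su=u^p$ with Navier conditions, when $s$ is large and $\lambda/s$ is bounded above. This is the large-order analogue, in all dimensions, of the uniqueness conjecture for the Lane--Emden problem. The conjecture itself, that is the case $s=1$, is not settled here for $N\geq3$.
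\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u+\lambda u=u^p&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
u>0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain with first Dirichlet eigenvalue $\lambda_1$, the exponent $p>1$ is subcritical, and $\lambda>-\lambda_1$. A conjecture going back to \cite{GNN,Kawohl,Dancer} predicts that \emph{the solution is unique whenever $\Omega$ is convex}. Some assumption on the domain is needed, as the dumb-bells of \cite{Dancer} show.

For $N=2$ and $\lambda=0$ the question is now closed. Doubly symmetric domains were treated in \cite{Dancer,DGP}, and least energy solutions by Lin \cite{Lin}. De Marchis, Grossi, Ianni and Pacella \cite{DGIP} proved uniqueness for large $p$ by computing the Morse index. All $p>1$ were recently covered by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}. These last proofs rest on a Cauchy--Riemann inequality for a trace-free $2\times2$ matrix, so they are specific to the plane.

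For $N\geq3$ the conjecture is open. The results known to us use symmetry, or an exponent near one of the ends of its range; see for instance \cite{GNN,DGP,Grossi}. The closest result valid in every dimension concerns the logarithmic equation $-\Delta u=u\log u^2$, which is a limit of \eqref{LE} as $p\to1$. Its positive solution in a convex domain is unique \cite{Log,JS}. The proof in \cite{JS} compares an arbitrary solution with the log-concave one constructed in \cite{GMS}.

We study here power nonlinearities with arbitrary exponent, in arbitrary convex domains of any dimension. Write $P_t=e^{t\Delta}$ for the Dirichlet heat semigroup of $\Omega$. Problem \eqref{LE} is the case $s=1$ of
\begin{equation}\label{poly}
u=(\lambda-\Delta)^{-s}u^p=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\lambda t}P_t(u^p)\,dt .
\end{equation}
For an integer $s$, this is the equation $(\lambda-\Delta)^su=u^p$ with the Navier conditions $u=\Delta u=\dots=\Delta^{s-1}u=0$ on $\partial\Omega$. Keeping a single time in the integral, we obtain the \emph{heat-kernel Lane--Emden problem}
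\begin{equation}\label{heat}
u=P_t(u^p)\quad\text{in }\Omega .
\end{equation}
Solutions are always understood to be positive and bounded. The boundary condition is contained in $P_t$, and no exponent is critical for \eqref{heat}.

Both problems have the form $u=K(u^p)$. Let $0<\mu_1\leq\mu_2\leq\dots$ be the eigenvalues of
\begin{equation}\label{lin}
v=\mu\,K(pu^{p-1}v).
\end{equation}
The first is $\mu_1=1/p$, with eigenfunction $u$. The \emph{Morse index} of $u$ is the number of $k$ with $\mu_k<1$, and $u$ is \emph{nondegenerate} if $1$ is not an eigenvalue.

Our main result is the full analogue of the conjecture for \eqref{heat}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$, $N\geq1$, be a bounded convex domain, and let $t>0$ and $p>1$. Then \eqref{heat} has exactly one solution $u$. It satisfies
\begin{equation}\label{hess}
-D^2\log u\geq\frac{p-1}{2pt}\,I\quad\text{in }\Omega ,
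\end{equation}
and
\begin{equation}\label{morse}
\mu_1=\frac1p<1<\mu_2 .
\end{equation}
In particular $u$ is nondegenerate and has Morse index one.
\end{theorem}

In $\R^N$ a suitable multiple of $\exp(-\frac{p-1}{4pt}|x|^2)$ solves \eqref{heat}. It gives equality in \eqref{hess}, and its translates are solutions as well.

The uniqueness argument applies equally to cyclic systems.

\begin{theorem}\label{system}
Let $\Omega\subset\R^N$ be a bounded convex domain. Let $\ell\geq1$, and let $t_i>0$ and $p_i>0$, $i=0,\dots,\ell-1$, with $p_0\cdots p_{\ell-1}>1$. Then the system
\begin{equation}\label{sys}
u_i=P_{t_i}(u_{i+1}^{p_i}),\qquad i=0,\dots,\ell-1,\qquad u_\ell=u_0,
\end{equation}
has at most one positive bounded solution.
\end{theorem}

A consequence concerns the smoothing inequality for the heat flow, whose extremals in $\R^N$ are Gaussians \cite{Lieb}.

\begin{corollary}\label{norm}
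Let $\Omega\subset\R^N$ be a bounded convex domain, $t>0$ and $1<r<q<\infty$. Up to multiplication by constants, the quotient $\|P_tf\|_q/\|f\|_r$ has exactly one nonnegative critical point, and this is its only maximizer.
\end{corollary}

We then return to the elliptic problem.

\begin{theorem}\label{large}
Let $\Omega\subset\R^N$ be a smooth bounded convex domain, $p>1$ and $\Lambda>0$. There is $s^\star=s^\star(\Omega,p,\Lambda)$ such that, if
\[
s\geq s^\star\qquad\text{and}\qquad-\lambda_1<\lambda\leq\Lambda s,
\]
then \eqref{poly} has exactly one solution. This solution is nondegenerate and has Morse index one.
\end{theorem}

Convexity is used in the range where $\lambda$ is comparable to $s$. When $\lambda/s\to0$, the normalized solution approaches the first eigenfunction. We stress that Theorem \ref{large} falls short of the original conjecture: the threshold $s^\star$ comes from a compactness argument, and we cannot take $s^\star=1$. Remark \ref{obstacle} identifies the term we are unable to control.

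To prove Theorem \ref{system}, we associate with each of two solutions a Brownian motion conditioned to stay in $\Omega$, and we drive both processes by the same noise. Let $R$ be the difference of their positions and $-2D$ the difference of their drifts. For an explicit sawtooth function of time $a$, the quantity
\[
a\,R\cdot D-\tfrac14|R|^2
\]
is a local supermartingale. The jumps of $a$ cancel exactly the amplification produced by the power. Convexity of $\Omega$ bounds this quantity from below, and this forces the two processes to merge. Neither solution is assumed to be a minimizer or to have any concavity.

Several ingredients have a history. Two-point functions of the form $(x-y)\cdot(\nabla w(x)-\nabla w(y))$ are central in the work of Andrews and Clutterbuck \cite{AC}, and were studied by coupling in \cite{GLL,Conforti}. Applying It\^o's formula to $R\cdot D$ is the monotonicity method for forward--backward stochastic equations \cite{HP}. For integer $p$, equations like \eqref{heat} describe Markov fields on regular trees, for which uniqueness under convexity assumptions is studied in \cite{LZ}. What we add is the weight $a$, which handles every real superlinear exponent, and a lower bound valid for arbitrary solutions.

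Section \ref{prelim} contains the facts we need on the heat kernel and on conditioned Brownian motion. In Section \ref{unique} we prove Theorem \ref{system} and Corollary \ref{norm}. The proof of Theorem \ref{main} is completed in Section \ref{index}, and Theorem \ref{large} is proved in Section \ref{order}.

\tableofcontents

\section{Preliminary results}\label{prelim}

Throughout, $\Omega$ is bounded and convex. We denote by $k_t$ the kernel of $P_t$ and by $\varphi>0$ the first eigenfunction, with $\|\varphi\|_2=1$.

\subsection{The heat kernel of a convex domain}

We have
\begin{equation}\label{bridge}
k_t(x,y)=(4\pi t)^{-N/2}e^{-|x-y|^2/4t}\,b_t(x,y),
\end{equation}
where $b_t(x,y)$ is the probability that the Brownian bridge from $x$ to $y$ stays in $\Omega$. This bridge is $(1-\frac\tau t)x+\frac\tau ty+\omega_\tau$, with $\omega$ a centred Gaussian process whose law does not depend on $(x,y)$. The triples $(x,y,\omega)$ for which it stays in $\Omega$ form a convex set. Since Gaussian measures are log-concave, \emph{$b_t$ and $k_t$ are log-concave on $\Omega\times\Omega$}. The log-concavity of $k_t$ is due to Brascamp and Lieb \cite[Section 6]{BL}.

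Bounded convex domains are Lipschitz. The intrinsic ultracontractivity theorem of Davies and Simon \cite{DS} therefore gives, for each $t>0$, constants $c_t,C_t>0$ such that
\begin{equation}\label{IU}
c_t\,\varphi(x)\varphi(y)\leq k_t(x,y)\leq C_t\,\varphi(x)\varphi(y),\qquad x,y\in\Omega .
\end{equation}
Hence, for $f$ positive and bounded, $P_tf$ is smooth in $\Omega$ and lies between two positive multiples of $\varphi$.

We also use the Pr\'ekopa--Leindler inequality \cite{BL}. It states that if $\theta\in(0,1)$ and $f,g,h\geq0$ are measurable, with $h((1-\theta)x+\theta y)\geq f(x)^{1-\theta}g(y)^\theta$ for all $x,y$, then $\int h\geq(\int f)^{1-\theta}(\int g)^\theta$. In particular, marginals of log-concave functions are log-concave.

\begin{lemma}\label{strong}
Let $g\in C^\infty(\Omega)$ be positive and bounded, with $-D^2\log g\geq\alpha I$ for some $\alpha\geq0$. Then
\[
-D^2\log P_\sigma g\geq\frac{\alpha}{1+2\alpha\sigma}\,I\qquad\text{for all }\sigma>0 .
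\]
\end{lemma}

\begin{proof}
Put $\beta=\alpha/(1+2\alpha\sigma)$. The quadratic form $\frac{|x-y|^2}{4\sigma}+\frac\alpha2|y|^2-\frac\beta2|x|^2$ is nonnegative, hence convex. By \eqref{bridge}, the function $e^{\beta|x|^2/2}k_\sigma(x,y)g(y)$ is log-concave in $(x,y)$. So its integral in $y$ is log-concave in $x$.
\end{proof}

The next lemma is the only place in the uniqueness proof where convexity, rather than Lipschitz regularity, is needed. It assumes no concavity of $u$ or $\tilde u$.

\begin{lemma}\label{lower}
Let $t,p>0$, and let $u=P_tf$ and $\tilde u=P_t\tilde f$ with $f,\tilde f$ positive and bounded. Set
\[
w(\cdot,\sigma)=-\log P_\sigma(u^p),\qquad \tilde w(\cdot,\sigma)=-\log P_\sigma(\tilde u^p).
\]
There is a constant $C$ such that, for all $x,y\in\Omega$ and $\sigma\geq0$,
\[
(x-y)\cdot\big(\nabla w(x,\sigma)-\nabla\tilde w(y,\sigma)\big)\geq-C .
\]
\end{lemma}

\begin{proof}
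Let $\theta\in(0,1)$ and $z=(1-\theta)x+\theta y$. By log-concavity and \eqref{IU}, for every $\zeta\in\Omega$,
\[
k_t(z,\zeta)\geq k_t(x,\zeta)\Big(\frac{k_t(y,\zeta)}{k_t(x,\zeta)}\Big)^\theta
\geq k_t(x,\zeta)\Big(\frac{c_t\varphi(y)}{C_t\varphi(x)}\Big)^\theta .
\]
Integrate against $f$ and use that $u/\varphi$ has a positive lower bound. This gives $c>0$, independent of $x,y,\theta$, such that
\[
u^p(z)\geq\big(u^p(x)\big)^{1-\theta}\big(c\,\varphi^p(y)\big)^\theta .
\]
Put $U=P_\sigma(u^p)$ and $\Phi=P_\sigma(\varphi^p)$. For $\sigma>0$, the last inequality and the joint log-concavity of $k_\sigma$ allow us to apply the Pr\'ekopa--Leindler inequality to the functions
\[
k_\sigma(x,\cdot)u^p,\qquad c\,k_\sigma(y,\cdot)\varphi^p,\qquad k_\sigma(z,\cdot)u^p,
\]
extended by zero outside $\Omega$. Thus, for all $\sigma\geq0$,
\[
U(z)\geq U(x)^{1-\theta}\big(c\,\Phi(y)\big)^\theta .
\]
Take logarithms and differentiate at $\theta=0$. Since $u^p\leq C'\varphi^p$ implies $U\leq C'\Phi$, we obtain
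\[
(y-x)\cdot\nabla w(x,\sigma)\leq\log\frac{U(x)}{c\,\Phi(y)}\leq\log\frac{\Phi(x)}{\Phi(y)}+\log\frac{C'}c .
\]
In the same way, $(x-y)\cdot\nabla\tilde w(y,\sigma)\leq\log\frac{\Phi(y)}{\Phi(x)}+C''$. The terms containing $\Phi$ cancel when the two inequalities are added.
\end{proof}

\subsection{Conditioned Brownian motion}

Let $g\in C^\infty(\Omega)$ be positive and bounded, and let $w(\cdot,\sigma)=-\log P_\sigma g$. By interior regularity $w$ is smooth in $\Omega\times[0,\infty)$. It solves $\partial_\sigma w=\Delta w-|\nabla w|^2$, so that
\begin{equation}\label{burgers}
\partial_\sigma\nabla w=\Delta\nabla w-2D^2w\,\nabla w .
\end{equation}
Let $B$ be a standard Brownian motion in $\R^N$. The following lemma describes Doob's classical transform.

\begin{lemma}\label{doob}
For $x\in\Omega$ and $t>0$, the equation
\begin{equation}\label{sde}
X_\tau=x+\sqrt2B_\tau-2\int_0^\tau\nabla w(X_\rho,t-\rho)\,d\rho
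\end{equation}
has almost surely a unique continuous solution $X:[0,t]\to\Omega$, and this solution is adapted. The law of $X_t$ has density $k_t(x,\cdot)g/P_tg(x)$. Moreover $\nabla w(X_\tau,t-\tau)$ is a continuous local martingale on $[0,t]$.
\end{lemma}

\begin{proof}
For each path of $B$, \eqref{sde} is an ordinary differential equation for $X-\sqrt2B$ with locally Lipschitz right-hand side. It has a unique maximal solution, which is a nonanticipating function of $B$.

Let $W$ be a Brownian motion with generator $\Delta$ started at $x$, and let $\tau_\Omega$ be its exit time from $\Omega$. The process $\mathbf 1_{\{\tau<\tau_\Omega\}}P_{t-\tau}g(W_\tau)/P_tg(x)$ is a bounded martingale of mean one. Use its final value as the density of a new probability. Under this probability $W$ stays in $\Omega$ on $[0,t]$, and $W_t$ has the stated law. By Girsanov's theorem, $W$ solves \eqref{sde} for some Brownian motion. Since the solution is a fixed function of the driving path, the same conclusions hold for $B$.

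Finally, It\^o's formula and \eqref{burgers} give
\[
d\,\nabla w(X_\tau,t-\tau)=\sqrt2\,D^2w(X_\tau,t-\tau)\,dB_\tau .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{system} and of Corollary \ref{norm}}\label{unique}

Extend $t_i$, $p_i$ and the solutions of \eqref{sys} periodically to all $i\geq0$. Define
\begin{equation}\label{A}
A_i=t_i+\frac{t_{i+1}}{p_i}+\frac{t_{i+2}}{p_ip_{i+1}}+\cdots .
\end{equation}
The series converges precisely because $p_0\cdots p_{\ell-1}>1$. The sequence $A_i$ is positive and periodic, and
\begin{equation}\label{rec}
p_i(A_i-t_i)=A_{i+1}.
\end{equation}
The theorem will follow from a two-point inequality between arbitrary solutions.

\begin{proposition}\label{twopoint}
Let $(u_i)$ and $(\tilde u_i)$ be solutions of \eqref{sys}, possibly equal. Then for all $x,y\in\Omega$
\begin{equation}\label{two}
(x-y)\cdot\big(\nabla\log\tilde u_0(y)-\nabla\log u_0(x)\big)\geq\frac{|x-y|^2}{4A_0}.
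\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. We construct the coupling.}

Put $T_0=0$, $T_{i+1}=T_i+t_i$ and $w_i(\cdot,\sigma)=-\log P_\sigma(u_{i+1}^{p_i})$. By \eqref{sys},
\begin{equation}\label{match}
w_i(\cdot,t_i)=-\log u_i,\qquad w_i(\cdot,0)=p_i\,w_{i+1}(\cdot,t_{i+1}).
\end{equation}
Define $\tilde w_i$ in the same way. Applying Lemma \ref{doob} on successive intervals, we obtain continuous adapted processes $X,Y:[0,\infty)\to\Omega$, with $X_0=x$ and $Y_0=y$, such that on $[T_i,T_{i+1}]$
\begin{align*}
dX_\tau&=\sqrt2\,dB_\tau-2\nabla w_i(X_\tau,T_{i+1}-\tau)\,d\tau,\\
dY_\tau&=\sqrt2\,dB_\tau-2\nabla\tilde w_i(Y_\tau,T_{i+1}-\tau)\,d\tau .
\end{align*}
The Brownian motion is the same in both equations. For $T_i\leq\tau<T_{i+1}$ set
\begin{gather*}
R_\tau=X_\tau-Y_\tau,\qquad a(\tau)=A_i-(\tau-T_i),\\
D_\tau=\nabla w_i(X_\tau,T_{i+1}-\tau)-\nabla\tilde w_i(Y_\tau,T_{i+1}-\tau).
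\end{gather*}
Then $dR_\tau=-2D_\tau\,d\tau$. By \eqref{rec}, $a$ lies between two positive constants.

\medskip
\emph{Step 2. We show that the process}
\[
G_\tau=a(\tau)\,R_\tau\cdot D_\tau-\tfrac14|R_\tau|^2
\]
\emph{converges almost surely to a limit $G_\infty$, and that}
\begin{equation}\label{super}
G_0\geq\E\,G_\infty,\qquad\int_0^\infty|D_\tau|^2\,d\tau<\infty\quad\text{almost surely}.
\end{equation}

At time $T_{i+1}$ the vector $D$ is divided by $p_i$, by \eqref{match}. At the same time $a$ is multiplied by $p_i$, by \eqref{rec}. Hence $G$ is continuous.

Inside each interval, $D$ is a local martingale, $R$ has finite variation and $a'=-1$. Therefore
\[
dG=\big(-R\cdot D-2a|D|^2+R\cdot D\big)\,d\tau+a\,R\cdot dD
=-2a|D|^2\,d\tau+a\,R\cdot dD .
\]
It follows that
\[
M_\tau=G_\tau+2\int_0^\tau a|D|^2\,d\rho
\]
is a continuous local martingale on $[0,\infty)$. It is localized by the exit times of $(X,Y)$ from compact subsets of $\Omega\times\Omega$. These times tend to infinity, because both paths remain in $\Omega$.

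By Lemma \ref{lower}, applied for $i=0,\dots,\ell-1$, we have $R\cdot D\geq-C$. Since $a$ and $R$ are bounded, $G$ and $M$ are bounded below by a constant. So $M$ is a supermartingale, and it converges almost surely to a finite limit with $\E M_\infty\leq M_0=G_0$. As $G$ is bounded below, the increasing integral in the definition of $M$ has a finite limit. Thus $G$ converges, $G_\infty\leq M_\infty$, and \eqref{super} follows.

\medskip
\emph{Step 3. Let $T=T_\ell$. We show that $R_{nT}\to0$ in probability.}

Let $\mathcal F_\tau$ be the filtration of $B$. Apply Lemma \ref{doob} and \eqref{IU} to the last interval of the period $[nT,(n+1)T]$. We find that the conditional law of $X_{(n+1)T}$ given $\mathcal F_{nT}$ has a density $\varrho_n$ with
\begin{equation}\label{doeblin}
c\,\varphi\,u_0^{p_{\ell-1}}\leq\varrho_n\leq C\,\varphi\,u_0^{p_{\ell-1}} .
\end{equation}
The constants $c,C>0$ are deterministic and independent of $n$.

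Fix $\eta>0$. For a unit vector $e$ put $m(e)=\inf_{z\in\Omega}z\cdot e$ and
\[
\Omega_e=\{z\in\Omega:\ z\cdot e<m(e)+\eta/2\}.
\]
Choose finitely many closed balls contained in $\Omega$ such that every ball of radius $\eta/2$ centred in $\overline\Omega$ contains one of them. Then each $\Omega_e$ contains one of them. By \eqref{doeblin} there is $\gamma>0$ with $\int_{\Omega_e}\varrho_n\geq\gamma$ for all $e$ and $n$.

Suppose that $|R_{nT}|\geq\eta$, and take $e=R_{nT}/|R_{nT}|$, which is $\mathcal F_{nT}$-measurable. If $X_{(n+1)T}\in\Omega_e$, then $R_{(n+1)T}\cdot e<\eta/2$, because $Y_{(n+1)T}\cdot e\geq m(e)$. Consequently
\[
\gamma\,\PP\big(|R_{nT}|\geq\eta\big)\leq\PP\big(|R_{(n+1)T}-R_{nT}|\geq\eta/2\big).
\]
The right-hand side tends to zero by \eqref{super}, since
\[
|R_{(n+1)T}-R_{nT}|^2\leq4T\int_{nT}^{(n+1)T}|D_\tau|^2\,d\tau .
\]

\medskip
\emph{Step 4. Conclusion.}

By \eqref{match},
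\begin{equation}\label{Gn}
G_{nT}=A_0\,R_{nT}\cdot\big(\nabla\log\tilde u_0(Y_{nT})-\nabla\log u_0(X_{nT})\big)-\tfrac14|R_{nT}|^2 .
\end{equation}
The upper bound in \eqref{doeblin} shows that the laws of $X_{nT}$ are tight in the open set $\Omega$. The gradients in \eqref{Gn} are bounded on compact subsets of $\Omega$. Step 3 therefore gives $G_{nT}\to0$ in probability, so $G_\infty=0$ almost surely. By \eqref{super} we conclude that $G_0\geq0$, which is \eqref{two}.
\end{proof}

\subsection{Proof of Theorem \ref{system}}

Take $y=x-\varepsilon e$ in \eqref{two}, divide by $\varepsilon$ and let $\varepsilon\downarrow0$. We get
\[
e\cdot\big(\nabla\log\tilde u_0(x)-\nabla\log u_0(x)\big)\geq0
\]
for every unit vector $e$. Hence $\tilde u_0=cu_0$ for a constant $c>0$. Going once around the system \eqref{sys} gives $c=c^{\,p_0\cdots p_{\ell-1}}$, so $c=1$. Since $u_0$ determines the other components, the two solutions coincide.\qed

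\subsection{Proof of Corollary \ref{norm}}

The kernel $k_t$ is bounded, so $P_t:L^r\to L^q$ is compact and maximizers exist. As $k_t>0$, a maximizer cannot change sign.

A nonnegative critical point $f\neq0$ satisfies $f^{r-1}=cP_t((P_tf)^{q-1})$ with $c>0$. In particular it is positive and bounded. Since $q\neq r$, exactly one positive multiple of $f$ satisfies this equation with $c=1$. For that multiple, $u_0=P_tf$ and $u_1=f^{r-1}$ solve \eqref{sys} with
\[
\ell=2,\qquad t_0=t_1=t,\qquad p_0=\frac1{r-1},\qquad p_1=q-1 .
\]
We have $p_0p_1>1$, so Theorem \ref{system} applies.\qed

\section{Proof of Theorem \ref{main}}\label{index}

Uniqueness is the case $\ell=1$ of Theorem \ref{system}.

For existence, maximize $\int_\Omega fP_tf$ on the unit sphere of $L^{1+1/p}$. The operator $P_t:L^{1+1/p}\to L^{p+1}$ is compact, so there is a maximizer $f\geq0$. It satisfies $P_tf=cf^{1/p}$ with $c>0$, and a multiple of $f^{1/p}$ solves \eqref{heat}.

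In the present case the weight of Section \ref{unique} is
\[
A=\frac{pt}{p-1},\qquad a(\tau)=A-\tau .
\]
In this section we use this formula on the closed interval $[0,t]$, so that $a(t)=A/p$.

\subsection{Proof of \eqref{hess}}

Let $\alpha$ be the infimum over $\Omega$ of the least eigenvalue of $-D^2\log u$. Proposition \ref{twopoint} with $\tilde u=u$ gives $\alpha\geq1/(4A)>0$. Lemma \ref{strong} with $g=u^p$ and $\sigma=t$ gives
\[
\alpha\geq\frac{p\alpha}{1+2p\alpha t}.
\]
Dividing by $\alpha$, we get $\alpha\geq\frac{p-1}{2pt}=\frac1{2A}$.\qed

\subsection{Proof of \eqref{morse}}

Let $w(\cdot,\sigma)=-\log P_\sigma(u^p)$, let $X^x$ solve \eqref{sde}, and set
\[
Qf(x)=\frac{P_t(u^pf)(x)}{u(x)}=\E f(X^x_t),\qquad d\pi=u^{p+1}dx .
\]
The operator $Q$ is self-adjoint and positive on $L^2(\pi)$. It is compact by \eqref{IU}, and $Q1=1$. With $v=uf$, problem \eqref{lin} reads $Qf=f/(p\mu)$.

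Let $\theta$ be the largest eigenvalue of $Q$ on functions of zero $\pi$-mean. We have to prove that $\theta<1/p$. Assume instead that $\theta\geq1/p$.

\medskip
\emph{Step 1. The flow contracts by the factor $1/p$.}

By \eqref{hess} and Lemma \ref{strong},
\begin{equation}\label{hw}
D^2w(\cdot,t-\tau)\geq\frac1{2(A/p+t-\tau)}\,I=\frac1{2a(\tau)}\,I .
\end{equation}
Since $\Omega$ is convex, this gives
\[
\frac d{d\tau}|X^x_\tau-X^y_\tau|^2\leq-\frac2{a(\tau)}|X^x_\tau-X^y_\tau|^2 .
\]
We have $\int_0^ta^{-1}d\tau=\log p$. Hence, almost surely,
\begin{equation}\label{contr}
|X^x_t-X^y_t|\leq\frac1p|x-y| .
\end{equation}
In particular $\operatorname{Lip}(Qg)\leq\frac1p\operatorname{Lip}(g)$ for every Lipschitz function $g$.

\medskip
\emph{Step 2. There is an eigenfunction $f$ with $|\nabla f|=Q|\nabla f|>0$, and $\theta=1/p$.}

By density, some Lipschitz function $g$ of zero mean has a nonzero projection $f$ on the eigenspace of $\theta$. The functions $\theta^{-n}Q^ng$ converge to $f$ in $L^2(\pi)$. By Step 1 their Lipschitz constants are bounded. So $f$ is Lipschitz and nonconstant. It is smooth, because $f=Qf/\theta$.

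Fix $x\in\Omega$. Almost surely the path $X^x$ lies in a compact subset of $\Omega$, so $X^x_\tau$ is differentiable with respect to the starting point. Its Jacobian matrix solves
\begin{equation}\label{jac}
J_\tau'=-2D^2w(X^x_\tau,t-\tau)J_\tau,\qquad J_0=I .
\end{equation}
By \eqref{hw}, $\|J_t\|\leq1/p$. Dominated convergence, justified by \eqref{contr}, yields for every vector $e$
\begin{equation}\label{grad}
\theta\,e\cdot\nabla f(x)=\E\big[J_te\cdot\nabla f(X^x_t)\big].
\end{equation}
Thus $p\theta|\nabla f|\leq Q|\nabla f|$. Since $Q$ preserves integrals with respect to $\pi$, we must have $\theta=1/p$ and $|\nabla f|=Q|\nabla f|$. By continuity this equality holds at every point. The kernel of $Q$ is positive, so $|\nabla f|>0$ in $\Omega$.

\medskip
\emph{Step 3. We reach a contradiction.}

Take $e=\nabla f(x)/|\nabla f(x)|$ in \eqref{grad}. Then
\[
\tfrac1p|\nabla f(x)|\leq\E\big[|J_te|\,|\nabla f(X_t^x)|\big]\leq\tfrac1pQ|\nabla f|(x)=\tfrac1p|\nabla f(x)| ,
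\]
so $|J_te|=1/p$ almost surely.

By \eqref{hw} and \eqref{jac}, this is possible only if $J_\tau e$ lies, for every $\tau\in[0,t]$, in the kernel of the nonnegative matrix
\[
D^2w(X^x_\tau,t-\tau)-\frac1{2a(\tau)}I .
\]
In that case $(J_\tau e)'=-J_\tau e/a(\tau)$, so $J_\tau e$ remains a nonzero multiple of $e$. Taking $\tau=t$ we obtain
\[
-\partial^2_{ee}\log u\,(X^x_t)=\frac1{2A}\qquad\text{almost surely}.
\]
The vector $e$ is deterministic, and $X_t^x$ has a positive density. Hence $\partial_{ee}^2\log u$ is constant in $\Omega$, and $\log u$ is bounded on every chord parallel to $e$. This is impossible, because $u\leq C\varphi$ tends to zero at the ends of the chord.\qed

\section{The case of large order}\label{order}

In this section $\Omega$ is also smooth. We put $S_\tau=e^{\lambda_1\tau}P_\tau$ and $S_\infty f=\varphi\int_\Omega\varphi f$. On $L^2$ and on $L^\infty$, the operators $S_\tau$, $0<\tau\leq\infty$, are compact and uniformly bounded. They also depend continuously on $\tau\in(0,\infty]$ in operator norm. These facts follow from the spectral theorem and the boundedness of $P_\tau:L^2\to L^\infty$.

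\begin{lemma}\label{kernel}
For all $\tau>0$ and $x,y\in\Omega$,
\[
e^{\lambda_1\tau}k_\tau(x,y)\leq C\big(1+\tau^{-(N+1)/2}\big)\varphi(y).
\]
\end{lemma}

\begin{proof}
For $\tau\geq1$, use \eqref{IU} at time $1$ and the semigroup property.

For $\tau<1$, choose coordinates in which $\Omega\subset\{z_N>0\}$ and $y_N=\operatorname{dist}(y,\partial\Omega)$. Comparison with the half-space gives
\[
k_\tau(x,y)\leq(4\pi\tau)^{-N/2}e^{-|x-y|^2/4\tau}\min\Big\{1,\frac{x_Ny_N}\tau\Big\}\leq C\tau^{-(N+1)/2}y_N .
\]
The last inequality is clear if $y_N\geq\sqrt\tau$. Otherwise it follows from $x_N\leq\sqrt\tau+|x-y|$. Finally, $y_N\leq C\varphi(y)$ by Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Assume that $s\geq N+2$ and $-\lambda_1<\lambda\leq\Lambda s$. After multiplying $u$ by a constant, which does not change the eigenvalues $\mu_k$, problem \eqref{poly} becomes
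\begin{equation}\label{K}
u=K(u^p),\qquad K=(\lambda+\lambda_1)^s(\lambda-\Delta)^{-s}=\int_0^\infty S_\tau\,d\nu(\tau).
\end{equation}
Here $\nu$ is the Gamma distribution with mean $t$ and variance $t^2/s$, where
\[
t=\frac s{\lambda+\lambda_1}\geq t_*:=\frac1{\Lambda+\lambda_1}.
\]

\medskip
\emph{Step 1. Existence and uniform bounds.}

With $\kappa=(N+1)/2$ we have
\[
\int_0^\infty\tau^{-\kappa}d\nu=\Big(\frac st\Big)^\kappa\frac{\Gamma(s-\kappa)}{\Gamma(s)}\leq C .
\]
By Lemma \ref{kernel}, the kernel of $K$ is at most $C\varphi(y)$, uniformly in $s$ and $\lambda$. It is also positive and symmetric. A solution is therefore obtained by maximization, as in Section \ref{index}.

Let $u$ be any solution of \eqref{K}. Since $K\varphi=\varphi$, we have $\int u\varphi=\int u^p\varphi$. H\"older's inequality then gives $\int u^p\varphi\leq\int\varphi$, and so $\|u\|_\infty\leq C$. On the other hand, $\|u\|_\infty\leq C\|u\|_\infty^p$. Thus
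\begin{equation}\label{bounds}
0<c\leq\|u\|_\infty\leq C,
\end{equation}
with constants independent of $s$, $\lambda$ and $u$.

\medskip
\emph{Step 2. The limit problem.}

Consider admissible parameters $(s_n,\lambda^{(n)})$ with $s_n\to\infty$, the corresponding operators $K_n$ and means $t_n$, and solutions $u_n$. Along a subsequence, $t_n\to t\in[t_*,\infty]$. The measures $\nu_n$ then converge weakly on $[0,\infty]$ to the Dirac mass at $t$. Hence $K_n\to S_t$ in operator norm, both on $L^\infty$ and on $L^2$.

By \eqref{bounds} and the compactness of $S_t$, the sequence $(u_n)$ is relatively compact in $L^\infty$. Each limit point is a positive solution of
\begin{equation}\label{limit}
u=S_t(u^p).
\end{equation}

We claim that \eqref{limit} has only one solution $u_\infty$, and that the symmetric operator
\[
L_\infty=u_\infty^{(p-1)/2}\,S_t\,u_\infty^{(p-1)/2}
\]
on $L^2$ has first eigenvalue $1$ and second eigenvalue less than $1/p$. For $t<\infty$ this is Theorem \ref{main}, after multiplying $u_\infty$ by a constant. For $t=\infty$ we have $u_\infty=c\varphi$ with $c^{p-1}\int\varphi^{p+1}=1$, and $L_\infty$ is a rank-one projection. In either case the claim holds, and $u_n\to u_\infty$ uniformly.

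\medskip
\emph{Step 3. Conclusion.}

Suppose that the theorem fails along a sequence with $s_n\to\infty$, and pass to a subsequence as in Step 2.

The operators $u_n^{(p-1)/2}K_nu_n^{(p-1)/2}$ have eigenvalues $1/(p\mu_k)$, and they converge in norm to $L_\infty$. So $\mu_1<1<\mu_2$ for large $n$. That is, $u_n$ is nondegenerate and has Morse index one.

It remains to exclude a second solution $\tilde u_n\neq u_n$ for infinitely many $n$. By Step 2, also $\tilde u_n\to u_\infty$ uniformly. The functions $v_n=(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_\infty$ satisfy
\[
v_n=K_n(c_nv_n),\qquad c_n=p\int_0^1\big(\theta u_n+(1-\theta)\tilde u_n\big)^{p-1}d\theta ,
\]
and $c_n\to pu_\infty^{p-1}$ uniformly. By compactness, a subsequence of $(v_n)$ converges uniformly to a function $v$ with $\|v\|_\infty=1$ and $v=S_t(pu_\infty^{p-1}v)$. Then $1/p$ is an eigenvalue of $L_\infty$, which contradicts Step 2.
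\end{proof}

\begin{remark}\label{obstacle}
Let $u$ and $\tilde u$ solve \eqref{LE}. Couple the diffusions with drifts $2\nabla\log u$ and $2\nabla\log\tilde u$ as in Section \ref{unique}. The drift of $R\cdot D$ is then
\[
-2|D|^2-(p-1)u^{p-1}(X)\,R\cdot D-(p-1)\big(u^{p-1}(X)-\tilde u^{p-1}(Y)\big)\,R\cdot\nabla\tilde w(Y),
\]
where $\tilde w=-\log\tilde u$. In \eqref{heat} the power acts on both processes at the same deterministic times, so the last term has no counterpart. For \eqref{LE} this term has no sign, and the coefficient of $R\cdot D$ is random. We have not been able to overcome this, and for $N\geq3$ the uniqueness conjecture for \eqref{LE} remains open.
\end{remark}

\end{document}
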